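\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\gb}{\bar{\mathfrak g}}
\newcommand{\h}{\mathfrak h}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Branching rules and nilpotent orbits]{Branching rules and nilpotent orbits for tame reductive $p$-adic groups}
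\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a tamely ramified connected reductive group over a non-archimedean local field. Assume that the residual characteristic $p$ is very good for $G$, or that $G$ is a form of $\GL_n$. To each nilpotent orbit we attach a representation of every maximal compact subgroup of $G$. We prove that an irreducible representation of $G$ of depth $r$ is an integer combination of these on each Moy--Prasad subgroup $G_{x,r+}$, and a direct sum of them when $r=0$. For $r>0$ the range is optimal. This extends the representation-theoretic local character expansions of Nevins for $\mathrm{SL}(2)$ and of Tiwari for unramified $\mathrm U(1,1)$ to arbitrary rank, including all unramified unitary groups for every $p$.
\end{abstract}

\maketitle

\section{Introduction}

An irreducible representation of a reductive $p$-adic group $G$ breaks up, on a maximal compact subgroup $\K$, into finite-dimensional pieces. Complete lists of the pieces are known only for a few small groups, and in higher rank the irreducible representations of $\K$ have not been classified. The known lists do share a pattern: far enough above the depth of the representation, they are governed by nilpotent orbits.

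For unramified $\mathrm U(1,1)$ with $p\ne2$, Tiwari \cite{Tiw25a,Tiw25b} showed that an irreducible representation of depth $r$ has at most one $\K$-component of each depth $d>r$, of degree $(q^2-1)q^{d-1}$. She deduced that on $\K_{2r+}$ it is an integer combination of three representations attached to the nilpotent orbits. Nevins \cite{Nev24} had proved such an expansion on $\K_{r+}$ for $\mathrm{SL}(2)$ with $p\neq 2$, and had posed the problem of establishing it for a large class of groups. We solve this problem under the following hypothesis on the underlying algebraic group $\mathbb G$ over the local field $F$.

\begin{itemize}
\item[(H)] $\mathbb G$ splits over a tamely ramified extension of $F$, and either $p$ is very good for $\mathbb G$ or $\mathbb G$ is a form of $\GL_n$.
\end{itemize}

Here \emph{very good} means good for the absolute root system and prime to $n$ for each factor of type $A_{n-1}$. There is no further condition on $F$. Thus (H) holds for unramified unitary groups and inner forms of $\GL_n$ for every $p$, and for symplectic, special orthogonal and ramified unitary groups for odd $p$.

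Write $\B$ for the enlarged building, $G_x$ for the stabilizer of $x\in\B$, and $\N$ for the set of nilpotent $G$-orbits in the dual $\g^*$ of the Lie algebra. Every maximal compact subgroup is some $G_x$.

\begin{maintheorem}\label{main}
Assume \textup{(H)}. There are admissible representations $\tau_x(\cO)$ of $G_x$, for $x\in\B$ and $\cO\in\N$, with the following property. For each irreducible smooth complex representation $\pi$ of $G$, of depth $r$, there are unique integers $a_\cO(\pi)$, independent of $x$, such that
\[
\Res_{G_{x,r+}}\pi=\sum_{\cO\in\N}a_\cO(\pi)\,\Res_{G_{x,r+}}\tau_x(\cO)
\]
in the Grothendieck group of admissible representations. Moreover,
\begin{itemize}
\item if $r=0$, then all $a_\cO(\pi)$ are nonnegative and the identity is a direct sum decomposition;
\item if $r>0$, then there is a point $x$ for which no such identity holds on $G_{x,r}$.
\end{itemize}
\end{maintheorem}

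The next theorem extends Tiwari's irreducibility and multiplicity one results to any rank. A \emph{type} of depth $s>0$ at $x$ is a nontrivial character $\chi$ of $G_{x,s}/G_{x,s+}$. Those that occur in $\pi$ with $s>r$ are degenerate, and a degenerate type determines an orbit $\cO(\chi)\in\N$. Let $G_\chi$ be the stabilizer of $\chi$ in $G_x$, and let $h(\chi)$ be the power of $p$ given by \eqref{h}.

\begin{maintheorem}\label{components}
Let $\pi$ be as in Theorem~\ref{main}, and let $\chi$ be a degenerate type of depth $s>r$ at $x$. Suppose that $a_{\cO}(\pi)=0$ for all $\cO>\cO(\chi)$. Then $\chi$ occurs in $\pi$ with multiplicity $a_{\cO(\chi)}(\pi)h(\chi)$. If $a_{\cO(\chi)}(\pi)=1$, then exactly one irreducible component of $\Res_{G_x}\pi$ contains $\chi$. It has multiplicity one and degree $[G_x:G_\chi]\,h(\chi)$.
\end{maintheorem}

Expansions as in Theorem~\ref{main} were also known, on sufficiently small subgroups, for $\GL_n$ and its inner forms, by Howe \cite{How74} and Henniart--Vign\'eras \cite{HV24}. Karaganis and Nevins \cite{KN25} treat the depth-zero supercuspidal representations of $\mathrm{SL}(2)$ when $p=2$, a case outside (H). For general groups and large $p$, Waldspurger \cite{Wal95} and DeBacker \cite{DeB02a} proved that the analytic local character expansion holds in depth $r+$. For $p$ very large, Tsai \cite{Tsa25} recovers its coefficients from multiplicities of degenerate types, by crossing walls along geodesics in $\B$. The terms of the analytic expansion need not be characters of representations, and its coefficients need not be integers.

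Our main tool is a version of the ``descent and recovery'' method of Waldspurger and DeBacker. We apply it to arbitrary representations of the groups $G_{x,0+}$, along the direction given by the instability theory of Kempf and Premet. The new point is that each step is then an induction of representations, so that neither denominators nor signs appear. The descent ends at the generalized Gelfand--Graev representations used by Barbasch and Moy \cite{BM97}. We show that the resulting monoid is free, with one generator for each nilpotent orbit (Theorem~\ref{free}), and we obtain the $\tau_x(\cO)$ from the dual basis.

We give two applications. The first is a form of \cite[Theorem~2]{Tiw25b} for general groups.

\begin{maintheorem}\label{depthzeroapp}
Assume \textup{(H)} and $\operatorname{char}F=0$. There are $|\N|$ irreducible depth-zero representations $\pi_i$ of $G$ and an integer $N\geq1$ such that, for every irreducible $\pi$ of depth $r$, the multiple $N\pi$ agrees with an integer combination of the $\pi_i$ on all the groups $G_{x,r+}$.
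\end{maintheorem}

We do not know whether $N=1$ can always be achieved, even with more depth-zero representations. It can for $\mathrm U(1,1)$. Our second application removes the condition $p\ne2$ from Tiwari's decomposition and replaces $2r+$ by $r+$ in her expansion. It does not give her explicit inducing data for the components.

\begin{maintheorem}\label{unitary}
Let $G$ be unramified $\mathrm U(1,1)$ over any non-archimedean local field. Let $\K,\K'$ be the stabilizers of two adjacent vertices, and fix depth-zero supercuspidal representations $\pi_0,\pi_1$ induced from $\K,\K'$ respectively. If $\pi$ is irreducible of depth $r$, there are $n\in\Z$ and $a_0,a_1\in\{0,1\}$ such that $\pi=n\mathbf 1+a_0\pi_0+a_1\pi_1$ on every $G_{x,r+}$, and
\[
\Res_\K\pi\cong\pi^{\K_{r+}}\oplus\bigoplus_{d>r,\ a_{d\bmod 2}=1}\mathcal S_d,
\]
where $\mathcal S_d$ is irreducible of depth $d$ and degree $(q^2-1)q^{d-1}$. If $r>0$ and no twist of $\pi$ by a character has smaller depth, then $\pi^{\K_{r+}}$ is zero or irreducible.
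\end{maintheorem}

We fix notation in \S\ref{background} and relate nilpotent orbits to the building in \S\ref{orbits}. The representations $\tau_x(\cO)$ are constructed in \S\ref{construction}. Theorems~\ref{main} and~\ref{components} are proved in \S\ref{branching}, and the applications in \S\ref{applications}.

\section{Notation and background}\label{background}

\subsection{The field}
Let $F$ have valuation $\nu$, uniformizer $\varpi$, ring of integers $\mathfrak o_F$, maximal ideal $\mathfrak p_F$ and residue field of order $q$. We extend $\nu$ to finite extensions. Fix a character $\psi$ of $F$ that is trivial on $\mathfrak p_F$ but not on $\mathfrak o_F$. For a finite tame Galois extension $L/F$, let $\theta_L\in\mathfrak o_L$ be an element of trace $1$.

\subsection{Some structure theory}
We assume (H) throughout. An inner product on the absolute cocharacter lattice, invariant under the Weyl and Galois groups, gives a norm on cocharacters and a $\mathrm{CAT}(0)$ metric on $\B$. The coadjoint actions of $G$ and $\g$ are written $gX$ and $Z\cdot X$. For a cocharacter $\lambda$ acting on a space $V$, we write $V(i)$ for the weight $i$ subspace, and $V(\geq i)$, $V(\le i)$ for sums of these. An element of $\g^*$ is \emph{nilpotent} if it lies in $\g^*(\ge1)$ for some cocharacter defined over $F$. We write $\cO\le\cO'$ if $\cO$ lies in the closure of $\cO'$.

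\subsubsection{Moy--Prasad filtrations}
For the following facts see \cite{MP94,MP96,Adl98,KP23}. Put $\gb_{x,a}=\g_{x,a}/\g_{x,a+}$ and $\gb^*_{x,a}=\g^*_{x,a}/\g^*_{x,a+}$; then $\gb^*_{x,-a}$ is dual to $\gb_{x,a}$. For $a>0$ there is an isomorphism $u\mapsto\bar u$ from $G_{x,a}/G_{x,a+}$ to $\gb_{x,a}$. It takes commutators to brackets, and
\begin{equation}\label{action}
uY-Y\equiv\bar u\cdot\bar Y\pmod{\g^*_{x,(a+b)+}}\qquad(u\in G_{x,a},\ Y\in\g^*_{x,b}).
\end{equation}
The building, the lattices and the groups of positive depth are the Galois fixed points of their analogues over a tame Galois extension. We put $G_{r+}=\bigcup_xG_{x,r+}$.

For $X\neq0$ in $\g^*$, let $d_X(x)=\max\{a: X\in\g^*_{x,a}\}$. On each apartment $d_X$ is a minimum of finitely many affine functions, so it is concave along geodesics.

For a cocharacter $\lambda$ over $F$, let $\B(\lambda)$ be the union of the apartments of the maximal split tori containing its image. This is the building of its centralizer. At $x\in\B(\lambda)$ the lattices are sums of their weight components, and
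\begin{equation}\label{shift}
\g_{x+t\lambda,a}(i)=\g_{x,a-ti}(i),\qquad \g^*_{x+t\lambda,a}(i)=\g^*_{x,a-ti}(i).
\end{equation}
The letter $\ep$ denotes any positive number that is small enough for the data already fixed. For $a>0$, the group $G_{x\pm\ep\lambda,a+j\ep}$ is the preimage in $G_{x,a}$ of $\bigoplus_{\pm i\ge j}\gb_{x,a}(i)$. The groups $G_{x\pm\ep\lambda,j\ep}$, for $j=1,2,\dots$, descend from $G_{x\pm\ep\lambda,0+}$ to $G_{x,0+}$ with successive quotients $\gb_{x,0}(\pm j)$.

\subsubsection{A logarithm}
The following construction goes back to Bardsley and Richardson \cite{BR85}.

\begin{lemma}\label{log}
There is a $G$-equivariant map $\log\colon G_{0+}\to\g$ with $\log1=0$ such that, for $g\in G_{x,0+}$, $a>0$ and $u\in G_{x,a}$, the difference $\log(gu)-\log g$ lies in $\g_{x,a}$ and has image $\bar u$.
\end{lemma}

\begin{proof}
First let $\mathbb G$ be a split torus, $\GL_n$, or, with $p$ very good, a split special linear, symplectic, special orthogonal or adjoint exceptional group. Let $(\varrho,V)$ be its diagonal, standard or adjoint representation. The trace form is perfect on the Chevalley lattice \cite[I.5.3]{SS70}. So there is an integral equivariant map $\mathrm{pr}\colon\mathrm{End}(V)\to\g$ with $\mathrm{pr}\circ d\varrho=1$. Put $\log g=\mathrm{pr}(\varrho(g)-1)$.

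We may take $x$ in the standard apartment. It defines a multiplicative filtration of $\mathrm{End}(V)$, which $\mathrm{pr}$ respects. We have $\varrho(u)-1\equiv d\varrho(\bar u)$ modulo $\mathrm{End}(V)_{x,a+}$, as one sees on the torus and the root subgroups. The claim follows from $\varrho(gu)-\varrho(g)=\varrho(g)(\varrho(u)-1)$.

Any split group satisfying (H) is linked to a product of these groups by central isogenies of degree prime to $p$. Such isogenies identify the groups of positive depth and the filtered Lie algebras. In general, choose a tame Galois splitting field $L$ and put $\log g=\Tr_{L/F}(\theta_L\log_Lg)$.
\end{proof}

By successive approximation, $\log$ maps each coset $gG_{x,a}\subset G_{x,0+}$ bijectively onto $\log g+\g_{x,a}$. In particular it carries Haar measure on $G_{x,0+}$ to Haar measure on $\g_{x,0+}$.

\subsubsection{Optimal cocharacters}
Let $H$ be the group with the root datum of $\mathbb G$ over an algebraically closed field $k$ of characteristic $0$ or $p$. By (H), it is standard in the sense of \cite{McN04}. So $\h\cong\h^*$ as $H$-modules, and orbits in $\h^*$ are separable. We use the following results of Kempf \cite{Kem78} and Premet \cite{Pre03}; see also \cite[\S\S2--3]{McN04} and \cite[\S5]{Jan04}.

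\begin{theorem}\label{premet}
Let $Y\in\h^*$ be nonzero, with $0$ in the closure of its orbit. There is a cocharacter $\lambda$ with $Y\in\h^*(2)$ such that:
\begin{enumerate}
\item the map $\h(i)\to\h^*(i+2)$, $Z\mapsto Z\cdot Y$, is injective for $i\le-1$ and surjective for $i\ge-1$;
\item any real cocharacter for which all weights of $Y$ are at least $2$ has norm at least $\|\lambda\|$;
\item the stabilizer of the line $kY$ lies in the parabolic subgroup $P(\lambda)$ with Lie algebra $\h(\geq0)$.
\end{enumerate}
\end{theorem}

The inclusion in (3) is scheme-theoretic. Indeed the stabilizer is smooth, because the centralizer is smooth and $Y\in\h\cdot Y$. Note also that the orbit of $Y$ is stable under $k^\times$.

\subsection{Representation theory}
Representations are smooth and complex. Those of compact groups are finite-dimensional unless called admissible or obtained by restricting an admissible one.

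\subsubsection{Types}
If $d_X(x)=-s<0$, then $\psi\circ X\circ\log$ is a type of depth $s$ at $x$, denoted $\chi(x,X)$. This identifies such types with the nonzero cosets $\bar X\in\gb^*_{x,-s}$. We regard $x$ and $s$ as part of the data. A type is \emph{degenerate} if its coset contains a nilpotent element.

Write $\rho[\chi]$ for the $\chi$-isotypic subspace of $\rho$, and say that $\rho$ \emph{lies over} $\chi$ if $\rho=\rho[\chi]$. The group $G_{x,0+}$ fixes all types at $x$. So each nontrivial irreducible representation of $G_{x,r+}$ lies over a unique type at $x$, whose depth exceeds $r$. By \cite[Theorem~5.2]{MP94} and \cite{MP96}, an irreducible representation of $G$ of depth $r$ contains no nondegenerate type of depth greater than $r$. If $r>0$, it contains one of depth $r$.

For $\chi=\chi(x,X)$ of depth $s$, let $W_b$ be the quotient of $\gb_{x,b}$ by the kernel of $Z\mapsto Z\cdot\bar X$, and put
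\begin{equation}\label{h}
h(\chi)=\prod_{0<b<s}|W_b|^{1/2}.
\end{equation}
The alternating form $\bar X([\ ,\ ])$ pairs $W_b$ perfectly with $W_{s-b}$. Hence $h(\chi)$ is an integral power of $p$.

\begin{lemma}\label{degree}
The degree of a representation $\rho$ of $G_{x,0+}$ lying over $\chi$ is divisible by $h(\chi)$.
\end{lemma}

\begin{proof}
We may take $\rho$ irreducible. Its degree is then a power of $p$, so it suffices to show $\dim\rho\ge h(\chi)$. Let $\phi$ be a character of the abelian group $G_{x,(s/2)+}/G_{x,s+}$ occurring in $\rho$. If $0<b<s/2$ and $u\in G_{x,b}$ fixes $\phi$, then $\chi$ is trivial on $[u,G_{x,s-b}]$, so $\bar u\cdot\bar X=0$. Thus $\phi$ has at least $\prod_{0<b<s/2}|W_b|$ conjugates. The $\phi$-isotypic space is a projective representation of $\gb_{x,s/2}$ with commutator $\psi(\bar X([\ ,\ ]))$. Its dimension is therefore at least $|W_{s/2}|^{1/2}$.
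\end{proof}

\subsubsection{Classes of representations}
Fix $r\geq0$. To a representation $\rho$ of an open subgroup $J$ of some $G_{x,r+}$, attach the function $f_\rho=\mathrm{vol}(J)^{-1}\overline{\operatorname{tr}\rho}$, extended by zero. Let $\cH_r$ be the quotient of $C_c^\infty(G_{r+})$ by the span of
\begin{itemize}
\item the differences of $G$-conjugate functions, and
\item the $f_\rho$ with $\rho$ a representation of some $G_{x,r+}$ lying over a nondegenerate type at $x$ of depth greater than $r$.
\end{itemize}
Write $[\rho]$ for the image of $f_\rho$. This class is additive in $\rho$ and unchanged by conjugation and by induction. The classes of irreducible representations of the groups $G_{x,r+}$ span $\cH_r$, since a function on $G_{x,r+}$ may be averaged to a class function. If $\pi$ is irreducible of depth at most $r$, its character $\Theta_\pi$ defines a linear form on $\cH_r$, and $\Theta_\pi([\rho])=\dim\mathrm{Hom}_J(\rho,\pi)$.

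\section{Nilpotent orbits and the building}\label{orbits}

For large $p$, much of \S\S\ref{triples}--\ref{slices} is contained in DeBacker's work \cite{DeB02b}, which uses $\mathfrak{sl}_2$-triples. We use optimal cocharacters instead, so that (H) suffices.

\subsection{Adapted triples}\label{triples}

\begin{definition}
Let $\lambda$ be a cocharacter over $F$, let $x\in\B(\lambda)$ and let $0\ne X\in\g^*(2)$. The triple $(x,X,\lambda)$ is \emph{adapted} if
\begin{equation}\label{steep}
d_X(y)\le d_X(x)+2\dist(x,y)/\|\lambda\|\qquad\text{for all }y\in\B.
\end{equation}
\end{definition}

Since $d_X(x+t\lambda)=d_X(x)+2t$, this says that $\lambda$ is a direction of steepest ascent for $d_X$. By concavity it suffices to check \eqref{steep} near $x$, where $d_X$ depends only on the coset $\bar X$.

When \eqref{steep} holds, equality occurs for at most one $y$ at each given distance from $x$. Otherwise the midpoint of two such points would be strictly closer to $x$, and by concavity would violate \eqref{steep}. We call this \emph{uniqueness of the steepest direction}.

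\begin{lemma}\label{kempf}
Let $X\neq0$, put $s=-d_X(x)$, and suppose that $x$ is not a maximum of $d_X$. There is a cocharacter $\lambda$ over $F$, with $x\in\B(\lambda)$, such that \eqref{steep} holds and $\bar X\in\gb^*_{x,-s}(\ge2)$. Moreover the weight two component $\bar X_2$ satisfies, for all $a$,
\begin{equation}\label{lef}
\gb_{x,a}(i)\xrightarrow{\ Z\mapsto Z\cdot\bar X_2\ }\gb^*_{x,a-s}(i+2)\quad\text{is injective for $i\le-1$ and surjective for $i\ge-1$.}
\end{equation}
\end{lemma}

\begin{proof}
We first work over a tame Galois splitting field $L$. Choose a split maximal torus $T$ whose apartment contains $x$, and a Chevalley basis, whose hyperspecial point we take as origin. Let $H$ be the corresponding Chevalley group over the residue field.

Send $\varpi_L^nE$ to $E$ for each basis vector $E$. This identifies $\gb(L)_{x,a}$ with the sum of the weight spaces $\h_\alpha$ with $\alpha(x)\equiv a$ modulo $\nu(L^\times)$, and likewise for the duals. It respects brackets. Let $D\subset T$ be the subgroup scheme of $H$ cut out by the characters $\alpha$ with $\alpha(x)\in\nu(L^\times)$. The same rule identifies the reductive quotient at $x$, with its action, with the connected centralizer $H_x$ of $D$.

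As $d_X$ increases in some direction from $x$, Theorem~\ref{premet} applies to $\bar X\in\h^*$ and gives a parabolic subgroup $P$. The vector $\bar X$ is an eigenvector of $D$, so $D\subset P$. At any point $P'$ of the fixed scheme $(H/P)^D$, the tangent space $(\h/\mathfrak p')^D$ is the image of $\h^D=\mathrm{Lie}\,H_x$, because $D$ is diagonalizable. So the $H_x$-orbits in $(H/P)^D$ are all open, hence all closed. By Borel's fixed point theorem, an $H_x$-conjugate of $P$ contains $T$.

After an unramified extension of $L$ and a conjugation by $\mathbb G(L)_{x,0}$, we may thus assume $T\subset P$. Conjugating the cocharacter of Theorem~\ref{premet} by the unipotent radical of $P$, we obtain $\lambda\in X_*(T)$ with $\bar X\in\h^*(\geq2)$ and with \eqref{lef} over $L$. Every germ of a segment from $x$ is conjugate under $\mathbb G(L)_{x,0}$ to one in the apartment of $T$. So Theorem~\ref{premet}(2) gives \eqref{steep} on the building over $L$, with equality at $x+\ep\lambda$.

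By uniqueness of the steepest direction, $x+\ep\lambda$ is fixed by the Galois group, so it lies in $\B$. Choose a maximal $F$-split torus $S$ whose apartment contains this point and $x$, and a maximal $L$-split torus $T'\supset S$ whose apartment contains that of $S$. An element of $\mathbb G(L)$ fixing the segment carries $T$ to $T'$. It carries $\lambda$ into $X_*(T')\cap(X_*(S)\otimes\mathbb R)=X_*(S)$. Replace $\lambda$ by this conjugate. By \eqref{shift}, the filtrations of $\gb(L)_{x,a}$ and $\gb(L)^*_{x,a}$ by weights $\ge i$ depend only on the segment, so \eqref{lef} still holds over $L$. Injectivity passes to $F$ by restriction, and surjectivity by applying $\Tr_{L/F}(\theta_L\,\cdot\,)$.
\end{proof}

\begin{proposition}\label{adapted}
\begin{enumerate}
\item Every adapted triple satisfies \eqref{lef}.
\item A nonzero coset in $\gb^*_{x,-s}$ that contains a nilpotent element contains an $X$ belonging to an adapted triple $(x,X,\lambda)$. We call $X$ an \emph{adapted lift}.
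\item If $(x,X,\lambda)$ is adapted, so is $(x+t\lambda,X,\lambda)$ for all $t\in\mathbb R$.
\item Let $(z,X,\lambda)$ and $(z',X,\lambda')$ be adapted. Then $\lambda$ and $\lambda'$ are conjugate under the stabilizer of $X$ in $G$. If $\lambda=\lambda'$, then $d_X$ is affine on $[z,z']$, and $(w,X,\lambda)$ is adapted for all $w\in[z,z']$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By uniqueness of the steepest direction, the points $x+\ep\lambda$ are those given by Lemma~\ref{kempf}, and \eqref{lef} depends only on them.

(2) If $Y$ is a nilpotent element of the coset, then $d_Y$ is unbounded above. Take $\lambda$ from Lemma~\ref{kempf}, and let $Y_2$ be the weight two component of $Y$. Use \eqref{action} at $x+\ep\lambda$ and the surjectivity in \eqref{lef}, one weight at a time, to find $u\in G_{x+\ep\lambda,0+}\subset G_x$ with $u\bar Y_2=\bar Y$. Then $(x,uY_2,u\lambda u^{-1})$ is adapted.

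(3) For $t>0$, use the triangle inequality in \eqref{steep}. For $t\in\Z$, conjugate by $\lambda(\varpi^{-t})$, which translates by $t\lambda$ and multiplies $X$ by a scalar. Together these give all $t$.

(4) Suppose all weights of $X$ under a real cocharacter $\mu$ are at least $2$. Following a ray in the direction $\mu$ in \eqref{steep} shows that $\|\mu\|\ge\|\lambda\|$. In particular $\|\lambda\|=\|\lambda'\|$. We now argue as Kempf does. The groups $P(\lambda)$ and $P(\lambda')$ share a maximal split torus. Conjugate $\lambda,\lambda'$ by the respective unipotent radicals to cocharacters $\mu,\mu'$ of this torus. The inequality applies to $(\mu+\mu')/2$, so $\mu=\mu'$. Hence $\lambda'=v\lambda v^{-1}$ with $v$ in the unipotent radical of $P(\lambda)$. Then $v^{-1}X$ lies in both $\g^*(2)$ and $X+\g^*(\geq3)$, so it equals $X$.

Now let $\lambda=\lambda'$, and let $w$ lie in an apartment of $\B(\lambda)$ containing $z$ and $z'$. Apply \eqref{steep} at $z-t\lambda$, use the triangle inequality through $w$, and let $t\to\infty$. This gives
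\[
d_X(y)\le d_X(z)+\ell(w-z)+2\dist(w,y)/\|\lambda\|,\qquad\text{where }\ell(v)=2(v,\lambda)/\|\lambda\|^2 .
\]
Taking $y=w=z'$, and then exchanging $z$ and $z'$, we get $d_X(z')=d_X(z)+\ell(z'-z)$. For $w\in[z,z']$, concavity now gives $d_X(w)\geq d_X(z)+\ell(w-z)$. Both claims follow from the displayed inequality.
\end{proof}

\subsection{Transverse slices}\label{slices}
Let $(x,X,\lambda)$ be adapted and $s=-d_X(x)$. By \eqref{lef} and successive approximation, $\g\cdot X$ contains $\g^*(\geq1)$, and
\begin{equation}\label{strict}
(\g\cdot X)\cap\g^*_{x,a-s}=\g_{x,a}\cdot X\qquad\text{for all }a.
\end{equation}
Choose, weight by weight, a complement $V\subset\g^*(\le0)$ to $\g\cdot X$ such that each $\g^*_{x,a}$ is the sum of its intersections with $\g\cdot X$ and $V$. By \eqref{shift}, the same $V$ serves at all points $x+t\lambda$. Successive approximation with \eqref{action} gives
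\begin{equation}\label{slice}
X+\g^*_{x,b-s}=G_{x,b}\bigl(X+V\cap\g^*_{x,b-s}\bigr)\qquad(b>0).
\end{equation}

\begin{lemma}\label{transverse}
If $b>0$ and $Y\in X+\g^*_{x,b-s}$ is nilpotent, then $Y\in G_{x,b}X$ or $\dim\g\cdot Y>\dim\g\cdot X$.
\end{lemma}

\begin{proof}
By \eqref{slice} we may assume $Y\in X+V$. We have $\g\cdot Y+V=\g^*$, since this holds on the associated graded spaces. If $\dim\g\cdot Y\le\dim\g\cdot X$, the sum is direct. Then $Y$ is an isolated point of the intersection of its geometric orbit with $X+V$. The curve $c\mapsto c^2\lambda(c)^{-1}Y$, for $c\neq0$, lies in this intersection, so it is constant. Its limit at $c=0$ is $X$, so $Y=X$.
\end{proof}

\begin{proposition}\label{param}
Every nonzero nilpotent element belongs to an adapted triple. If $(x,X,\lambda)$ is adapted, then $GX$ is the least nilpotent orbit meeting the coset $\bar X$. The set $\N$ is finite.
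\end{proposition}

\begin{proof}
Let $Y\neq0$ be nilpotent. Among all points $x$ and all adapted lifts $X$ of the coset of $Y$ at $x$, choose a pair with $\dim\g\cdot X$ maximal. By \eqref{slice} we may assume $Y=X+v$, with $v\in V$ deeper than $X$ at $x$.

Suppose $v\ne0$. Its weights are at most $0$, so $d_v(x')=d_X(x')$ at some point $x'=x+t\lambda$. Let $X'$ be an adapted lift of $\bar X+\bar v$ at $x'$. At $y=x'-\ep\lambda$, the elements $X'$ and $X$ have the same coset. By maximality and Lemma~\ref{transverse}, $X'=uX$ with $u\in G_{y,0+}$. Since $\bar v\ne0$, we have $u\notin G_{x',0+}$. By \eqref{action} at $y$ and \eqref{lef}, the component of highest weight of $\bar v=u\bar X-\bar X$ is then a nonzero element of $\gb_{x',0}\cdot\bar X$. This contradicts the choice of $V$. So $Y=X$.

In particular nilpotent orbits are stable under multiplication by squares. An orbit meeting $\bar X$ meets $X+V$, so the curve in the proof of Lemma~\ref{transverse} shows that its closure contains $X$. That lemma also shows that $\cO<\cO'$ implies $\dim\cO<\dim\cO'$.

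Finally, by Proposition~\ref{adapted}(3), each nonzero orbit is the least one meeting some coset in some $\gb^*_{x,0}$. There are finitely many such cosets up to conjugacy.
\end{proof}

For a degenerate type $\chi$, we let $\cO(\chi)$ be the least nilpotent orbit meeting its coset.

\subsection{Orbital integrals}
The tangent space $\g/\g_X$ of $\cO\in\N$ at $X$ carries the symplectic form $X([\ ,\ ])$. As in \cite{MW87}, let $\mu_\cO$ be the invariant measure that is self-dual for this form and $\psi$ on each tangent space. For $\cO=0$ it is the unit mass.

It is a Radon measure on $\g^*$, by the argument of Deligne and Rao \cite{Rao72,McN04}, which we recall. For an adapted triple, the orbit $P(\lambda)X$ is open in $\g^*(\geq2)$. Give it the measure $|\det(Y_2\colon\g(-1)\to\g^*(1))|^{1/2}\,dY$, where $Y_2$ is the weight two component of $Y$. This measure is finite on bounded sets, and $P(\lambda)$ scales it by the absolute value of the determinant on $\g(\geq1)$. Integration over the compact space $G/P(\lambda)$ therefore gives an invariant Radon measure carried by $\cO$, which is a multiple of $\mu_\cO$.

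Define an invariant distribution on $G_{0+}$ by
\[
D_\cO(f)=\int_\cO\int_Gf(g)\,\psi(Y(\log g))\,dg\,d\mu_\cO(Y).
\]
If $f=f_\rho$ with $\rho$ a representation of $G_{x,r+}$ lying over a type at $x$, then Lemma~\ref{log} shows that the inner integral is supported in the coset of that type. So $D_\cO$ defines a linear form on every $\cH_r$.

\begin{lemma}\label{volume}
Let $\chi$ be a degenerate type. Then $D_\cO([\chi])\geq0$. This number vanishes unless $\cO\ge\cO(\chi)$, and it equals $h(\chi)$ for $\cO=\cO(\chi)$.
\end{lemma}

\begin{proof}
Write $\chi=\chi(x,X)$ with $X$ an adapted lift, and let $s$ be its depth. Then $D_\cO([\chi])=\mu_\cO(X+\g^*_{x,(-s)+})$, which gives the first two claims.

Let $\cO=GX$. By Lemma~\ref{transverse}, $\cO\cap(X+\g^*_{x,b-s})=G_{x,b}X$ for $b>0$. Together with \eqref{action}, this shows that $G_{x,b}X$ is a disjoint union of $|W_b|$ translates of $G_{x,b+}X$. Let $\Lambda_b$ be the image of $\g_{x,b}$ in $\g/\g_X$. By \eqref{strict}, $[\Lambda_b:\Lambda_{b+}]=|W_b|$ as well.

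For large $b$, the part of $\cO$ in the small ball $X+\g^*_{x,b-s}$ has the same volume as the corresponding lattice in the tangent space. That lattice is $\Lambda_b$, by \eqref{strict}. Hence $\mu_\cO(G_{x,0+}X)=\mathrm{vol}(\Lambda_{0+})$. By \eqref{strict} again, the lattice dual to $\Lambda_{0+}$ is $\Lambda_s$. So the volume is $[\Lambda_{0+}:\Lambda_s]^{1/2}=h(\chi)$.
\end{proof}

\section{Representations attached to nilpotent orbits}\label{construction}

\subsection{Descent to Gelfand--Graev classes}
Fix $r\ge0$. Let $\Xi_r$ consist of the adapted triples $\xi=(z,X,\lambda)$ with $d_X(z)=-r$, together with all triples $(z,0,0)$. Put $\cO(\xi)=GX$. For $\xi=(z,0,0)$, let $\Gamma_\xi$ be the trivial representation of $G_{z,r+}$.

For $X\ne0$, put $y=z-\ep\lambda$ and $\chi=\chi(y,X)$, a type of depth $r+2\ep$. Let $\Gamma_\xi$ be an irreducible representation of $G_{y,r+}$ lying over $\chi$. We have $G_{y,r+}/G_{y,r+2\ep}=\gb_{z,r}(-1)$, and the case $i=-1$ of \eqref{lef} shows that $[\Gamma_\xi]$ is well defined:
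\begin{itemize}
\item If $r=0$, the commutator pairing on $\gb_{z,0}(-1)$ is nondegenerate. So $\Gamma_\xi$ is the unique Heisenberg representation over $\chi$. It has degree $h(\chi)$, and $[\chi]=h(\chi)[\Gamma_\xi]$.
\item If $r>0$, the choices are the characters given by $\bar X+\gb^*_{z,-r}(1)$. By \eqref{action}, they are permuted transitively by $G_{y,0+}$. So $[\chi]$ is a positive multiple of $[\Gamma_\xi]$.
\end{itemize}
For $r=0$, inducing $\Gamma_\xi$ to $G_{z,0}/G_{z,0+}$ is Kawanaka's construction of generalized Gelfand--Graev representations. By Lemma~\ref{volume}, and directly when $X=0$,
\begin{equation}\label{triangular}
\begin{gathered}
D_\cO([\Gamma_\xi])\ge0,\qquad D_\cO([\Gamma_\xi])=0\ \text{ unless }\cO\geq\cO(\xi),\\
D_{\cO(\xi)}([\Gamma_\xi])>0,\qquad D_{\cO(\xi)}([\Gamma_\xi])=1\ \text{ if }r=0.
\end{gathered}
\end{equation}

Let $R=\Z_{\ge0}$ if $r=0$, and $R=\mathbb Q_{\geq0}$ if $r>0$. Let $C(\cO)\subset\cH_r$ be the set of $R$-combinations of the $[\Gamma_\xi]$ with $\cO(\xi)>\cO$.

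\begin{lemma}\label{wall}
Let $(x,X,\lambda)$ be adapted with $s=-d_X(x)>r$. Put $y=x-\ep\lambda$, and let $\Sigma$ be the set of types $\bar X+\gb^*_{x,-s}(\le1)$ at $x$.
\begin{enumerate}
\item If a representation of $G_{x,r+}$ lies over $\chi(x,X)$ and $x'$ is close to $x$, then its induction to $G_{x',r+}$ lies over $\chi(x',X)$.
\item The group $G_{y,0+}/G_{x,0+}$ acts freely on $\Sigma$. A degenerate $\chi'\in\Sigma$ outside the orbit of $\chi(x,X)$ satisfies $\cO(\chi')>GX$.
\item Let $\rho$ be a representation of $G_{y,r+}$ lying over $\chi(y,X)$. Then $[\rho]$ is an $R$-combination of the classes of the representations $\rho[\chi']$ of $G_{x,r+}$, for $\chi'\in\Sigma$. If $r=0$, then
\begin{equation}\label{clifford}
\rho\cong\bigoplus_{\chi'\in G_{y,0+}\backslash\Sigma}\Ind_{G_{x,0+}}^{G_{y,0+}}\rho[\chi'].
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $s'=-d_X(x')$. Then $G_{x,r+}\subset G_{x',r+}$ and $G_{x',s'}\subset G_{x,s}$. The character $\chi(x',X)$ is the restriction of $\chi(x,X)$, and $G_{x',r+}$ fixes it.

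(2) The union of the cosets in $\Sigma$ is the coset of $X$ at $y$. Let $Y$ lie in it, and let $u\in G_{y,0+}\smallsetminus G_{x,0+}$. For some $j\geq1$, the element $u$ lies in $G_{y,j\ep}$ and has nonzero image $\bar u\in\gb_{x,0}(-j)$. By \eqref{action} at $y$, the component of $uY-Y$ in $\gb^*_{x,-s}(2-j)$ is $\bar u\cdot\bar X$. This is nonzero by \eqref{lef}, so the action is free. For the second claim, apply Lemma~\ref{transverse} and Proposition~\ref{param} at $y$ to an adapted lift of $\chi'$.

(3) The members of $\Sigma$ are the extensions of $\chi(y,X)$ to $G_{x,s}$. So $\Res_{G_{x,r+}}\rho=\bigoplus_{\chi'\in\Sigma}\rho[\chi']$. For $r=0$, part (2) gives \eqref{clifford}.

For $r>0$, it suffices to show that $[\Res_{G_{x,r+}}\rho]$ is a positive integer multiple of $[\rho]$. Let $J_j$ be the preimage of $\gb_{x,r}(\le-j)$ in $G_{x,r}$. Then $J_1=G_{y,r+}$, and $J_j=G_{x,r+}$ for large $j$. Let $\rho_j=\Res_{J_j}\rho$. Take $u\in G_{x,s-r}$ with $\bar u$ of weight $j-2$. For $g\in J_j$, the commutator $[u,g]$ lies in the preimage of $\gb_{x,s}(\le-2)$, on which $\rho$ acts by $\chi(y,X)$. Hence $u$ conjugates $\rho_j$ to its twist by the character $g\mapsto\psi(\bar X([\bar u,\bar g]))$ of $J_j/J_{j+1}$. By the injectivity in \eqref{lef}, every character of $J_j/J_{j+1}$ arises in this way. Since $\Ind_{J_{j+1}}^{J_j}\rho_{j+1}$ is the sum of all these twists, $[\rho_{j+1}]=[J_j:J_{j+1}]\,[\rho_j]$.
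\end{proof}

\begin{proposition}\label{descent}
Let $\xi=(z,X,\lambda)\in\Xi_r$ with $X\neq0$, and put $x_t=z-t\lambda$ for $t>0$. If $\rho$ is a representation of $G_{x_t,r+}$ lying over $\chi(x_t,X)$, then $[\rho]\in R[\Gamma_\xi]+C(\cO(\xi))$.
\end{proposition}

By Proposition~\ref{adapted}, every degenerate type of depth greater than $r$ has the form $\chi(x_t,X)$.

\begin{proof}
We use descending induction on $\cO(\xi)$. Let $E(t)$ be the assertion at $x_t$. It holds for small $t$, by the definition of $\Gamma_\xi$. Lemma~\ref{wall}(1) shows that $E(t-\ep)$ implies $E(t)$.

Also $E(t)$ implies $E(t+\ep)$. To see this, apply Lemma~\ref{wall}(3) at $x_t$. The class of $\rho[\chi']$ is zero if $\chi'$ is nondegenerate. It is covered by $E(t)$ if $\chi'$ is conjugate to $\chi(x_t,X)$. In the remaining case it lies in $C(\cO(\xi))$, by Lemma~\ref{wall}(2) and the induction hypothesis.

So the set of $t$ at which $E(t)$ fails has no finite infimum, and is empty.
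\end{proof}

\subsection{One generator for each orbit}

\begin{proposition}\label{compare}
Let $\xi,\xi'\in\Xi_r$ have the same orbit $\cO$. Then $[\Gamma_\xi]$ and $[\Gamma_{\xi'}]$ are nonzero multiples of each other modulo the span of $C(\cO)$. If $r=0$, there is $\xi''\in\Xi_0$ with orbit $\cO$ such that both lie in $[\Gamma_{\xi''}]+C(\cO)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{adapted}(4), we may assume that $\xi=(z,X,\lambda)$ and $\xi'=(z',X,\lambda)$. Then $(w,X,\lambda)\in\Xi_r$ for all $w\in[z,z']$. Write $\Gamma_w$ for its representation. We claim that for $w'$ close to $w$ on this segment,
\begin{equation}\label{nearby}
[\Gamma_w]\in n[\Gamma_{w'}]+C(\cO),\qquad\text{with $n>0$, and $n=1$ if $r=0$.}
\end{equation}
If $X\neq0$, induce from the point $w-\ep\lambda$ to the nearby point $w'-\ep\lambda$ by Lemma~\ref{wall}(1), and apply Proposition~\ref{descent}. If $X=0$, induce from $w$ to $w'$ and apply Proposition~\ref{descent} to the nontrivial constituents lying over degenerate types. In both cases we get \eqref{nearby} with some $n\in R$. Applying $D_\cO$ and \eqref{triangular} gives the assertion about $n$. The first statement follows because the segment is connected.

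Now let $r=0$. Let $w$ be an interior point of the segment, and let $w^\pm$ be nearby points on either side of it. In the finite reductive group $\mathsf G=G_{w,0}/G_{w,0+}$, the images of $G_{w^\pm,0}$ are opposite parabolic subgroups $\mathsf M\mathsf N^\pm$. Let $\mathsf U_j\subset\mathsf M$ be generated by the root subgroups of $\lambda$-weight at most $-j$. For $j\geq1$, the image of $G_{w^\pm-\ep\lambda,j\ep}$ is $\mathsf U_j\mathsf N^\pm$. The two characters of $\mathsf U_2\mathsf N^\pm$ that define $\Gamma_{w^\pm}$ are trivial on $\mathsf N^\pm$, since $X\in\g^*_{w^\pm,0}$. They agree on $\mathsf U_2$, since both are given by $\psi\circ X\circ\log$.

So $\Gamma_{w^+}$ and $\Gamma_{w^-}$ are inflations of one representation $\Gamma$ of $\mathsf U_1$. Their inductions to $\mathsf G$ are the Harish-Chandra inductions of $\Ind_{\mathsf U_1}^{\mathsf M}\Gamma$ along $\mathsf M\mathsf N^\pm$. Harish-Chandra induction does not depend on the parabolic subgroup \cite[Ch.~6]{DM91}. Hence $[\Gamma_{w^+}]=[\Gamma_{w^-}]$.

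This description also shows that $\Gamma_{w'}$ is constant for $w'$ close to any given point of $[z,z']$ and on one side of it. By compactness, $[\Gamma_w]$ takes a single value outside a finite subset of the segment. Call this value $[\Gamma_{\xi''}]$, and apply \eqref{nearby} at $z$ and at $z'$.
\end{proof}

\begin{theorem}\label{free}
\begin{enumerate}
\item For every $r\geq0$, the $D_\cO$ with $\cO\in\N$ form a basis of the dual of $\cH_r$.
\item There are $\xi_\cO\in\Xi_0$ with $\cO(\xi_\cO)=\cO$ such that the classes $\gamma_\cO=[\Gamma_{\xi_\cO}]$ form a basis of $\cH_0$, and the class of every representation of every $G_{x,0+}$ lies in $\sum_\cO\Z_{\ge0}\gamma_\cO$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{descent}, the class of a representation of $G_{x,r+}$ is an $R$-combination of classes $[\Gamma_\xi]$. By Proposition~\ref{compare} and descending induction, any choice of one $[\Gamma_\xi]$ for each orbit spans $\cH_r$. By \eqref{triangular}, the matrix of the $D_\cO$ on such a choice is triangular with nonzero diagonal. So the choice is a basis, and (1) holds.

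Let $r=0$ and put $D=\sum_\cO D_\cO$. By \eqref{triangular}, $D\ge1$ on every $[\Gamma_\xi]$, hence on every nonzero element of $C(\cO)$. Choose $\xi_\cO$ so that $D(\gamma_\cO)$ exceeds its infimum over the triples with orbit $\cO$ by less than $1$. For any $\xi$ with orbit $\cO$, Proposition~\ref{compare} gives $\xi''$ with $\gamma_\cO,[\Gamma_\xi]\in[\Gamma_{\xi''}]+C(\cO)$. Our choice forces $\gamma_\cO=[\Gamma_{\xi''}]$. Thus $[\Gamma_\xi]\in\gamma_\cO+C(\cO)$, and (2) follows by descending induction.
\end{proof}

The $\gamma_\cO$ involve no choices: they are the indecomposable elements of the monoid generated by the classes $[\rho]$.

\subsection{Construction of the representations}
Let $(T_\cO)$ be the basis dual to $(\gamma_\cO)$. Each $T_\cO$ is an invariant distribution on $G_{0+}$. By Theorem~\ref{free}(2), the numbers $T_\cO([\rho])$ are nonnegative integers, so we may define
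\[
\tau_x(\cO)=\bigoplus_{\rho\in\mathrm{Irr}(G_{x,0+})}\rho^{\oplus T_\cO([\rho])}.
\]
This is an admissible representation of $G_{x,0+}$ whose character is the restriction of $T_\cO$. In particular the $\tau_x(\cO)$ are compatible with conjugation, and with restriction when $G_{x,0+}\subset G_{x',0+}$.

By \eqref{triangular}, the difference $T_\cO-D_\cO$ is a combination of the $D_{\cO'}$ with $\cO'<\cO$. So $\tau_x(0)=\mathbf 1$, and $T_{\cO(\xi)}([\Gamma_\xi])=1$ for all $\xi\in\Xi_0$. By Lemma~\ref{volume}, for a type $\chi$ at $x$,
\begin{equation}\label{mult}
\dim\tau_x(\cO)[\chi]=\begin{cases}h(\chi)&\text{if $\chi$ is degenerate and $\cO(\chi)=\cO$,}\\0&\text{if $\chi$ is nondegenerate or $\cO(\chi)\not\le\cO$.}\end{cases}
\end{equation}

\begin{proposition}\label{extend}
Each $\tau_x(\cO)$ extends to an admissible representation of $G_x$.
\end{proposition}

\begin{proof}
Write $\tau_x=\tau_x(\cO)$. It suffices to extend $\tau_x[\chi]$ to $G_\chi$ for every degenerate type $\chi$. We then take the sum of the $\Ind_{G_\chi}^{G_x}\tau_x[\chi]$ over the $G_x$-orbits of types, and let $G_x$ act trivially on the $G_{x,0+}$-fixed vectors. We follow the induction of Proposition~\ref{descent} with $r=0$. Now $E(t)$ asserts that the extension exists for $\chi_t=\chi(x_t,X)$.

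\emph{$E(t)$ holds for small $t$.} Put $y=x_t$. Then $\tau_y[\chi_t]$ is a multiple of $\Gamma_\xi$, whose isomorphism class is fixed by $G_{\chi_t}$. An invariant irreducible representation of a normal $p$-subgroup of a finite group extends to the group if it extends to a Sylow $p$-subgroup \cite[Corollaries~8.16 and~11.31]{Isa76}. So we need only extend $\Gamma_\xi$ to a Sylow pro-$p$ subgroup $Q$ of $G_{\chi_t}$.

The quotient $G_y/G_{y,0}$ embeds in the torsion of the inertial coinvariants of $\pi_1(\mathbb G)$ \cite{HR08}. By (H), the group $\pi_1(\mathbb G)$ has no $p$-torsion, and inertia acts through a group of order prime to $p$. So $[G_y:G_{y,0}]$ is prime to $p$. Hence $Q\subset G_{y',0+}$ for some $y'$ in an alcove whose closure contains $y$. Now $\Gamma_\xi$ occurs exactly once in $\tau_{y'}(\cO(\xi))$. Its isotypic subspace is stable under $Q$, and is the required extension.

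\emph{$E(t-\ep)$ implies $E(t)$.} By uniqueness of the steepest direction, $G_{\chi_t}$ fixes $x_{t-\ep}$. It also fixes $\chi_{t-\ep}$, which is a restriction of $\chi_t$. So $G_{\chi_t}\subset G_{\chi_{t-\ep}}$. This group preserves the $\chi_t$-isotypic subspace of $\tau_{x_{t-\ep}}[\chi_{t-\ep}]$, which is $\tau_{x_t}[\chi_t]$.

\emph{$E(t)$ implies $E(t+\ep)$.} Use the notation of Lemma~\ref{wall} at $x=x_t$, and put $J=G_{\chi_{t+\ep}}$. The orbit $Gx$ is discrete, so $J\subset G_x$, and $J$ permutes $\Sigma$. By Lemma~\ref{wall}(2), $E(t)$ and the induction hypothesis, each $\tau_x[\chi']$ with $\chi'\in\Sigma$ extends to $G_{\chi'}$. Consider
\[
\bigoplus_{\chi'\in J\backslash\Sigma}\Ind_{J\cap G_{\chi'}}^J\tau_x[\chi'].
\]
This representation of $J$ lies over $\chi_{t+\ep}$ and agrees with $\tau_y[\chi_{t+\ep}]$ on $G_{x,0+}$. By \eqref{clifford}, the two agree on $G_{y,0+}$.
\end{proof}

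We fix such extensions and keep the notation $\tau_x(\cO)$.

\section{Branching rules}\label{branching}

Let $\pi$ be irreducible of depth $r$. The $T_\cO$ are related to the $D_\cO$ by a unitriangular matrix. By Theorem~\ref{free}(1), there are therefore complex numbers $a_\cO(\pi)$ and $c_\cO(\pi)$ with
\begin{equation}\label{lce}
\Theta_\pi=\sum_\cO a_\cO(\pi)\,T_\cO=\sum_\cO c_\cO(\pi)\,D_\cO\qquad\text{on }G_{r+}.
\end{equation}

The $T_\cO$ are linearly independent on every neighbourhood of $1$. Indeed, if $(x,X,\lambda)$ is adapted, the types $\chi(x,\varpi^{-2n}X)$ have orbit $GX$ and arbitrarily large depth. By \eqref{mult}, no nonzero orbit can be maximal in a linear relation, and $T_0$ is the trivial character. This gives the uniqueness in Theorem~\ref{main}.

\subsection{Depth-zero representations}

\begin{proof}[Proof of Theorem~\ref{main} for $r=0$]
Evaluating \eqref{lce} at $\gamma_\cO$ shows that $a_\cO(\pi)$ is the multiplicity of $\Gamma_{\xi_\cO}$ in $\pi$. So it is a nonnegative integer. An admissible representation of a compact group is determined by its character. Hence $\pi\cong\bigoplus_\cO\tau_x(\cO)^{\oplus a_\cO(\pi)}$ on $G_{x,0+}$, for every $x$.
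\end{proof}

\subsection{Positive-depth representations}
Here \eqref{lce} cannot be evaluated at $\gamma_\cO$, and the descent in $\cH_r$ has denominators. We use Lemma~\ref{degree} instead.

\begin{proof}[Proof of Theorem~\ref{main} for $r>0$]
We prove that $a_\cO(\pi)\in\Z$ by descending induction on $\cO$. For $\cO\ne0$, choose a type $\chi$ of depth greater than $r$, at some point $x$, with $\cO(\chi)=\cO$. By \eqref{lce} and \eqref{mult},
\begin{equation}\label{count}
\dim\pi[\chi]=a_\cO(\pi)\,h(\chi)+\sum_{\cO'>\cO}a_{\cO'}(\pi)\dim\tau_x(\cO')[\chi].
\end{equation}
All the isotypic spaces here are representations of $G_{x,0+}$ lying over $\chi$. By Lemma~\ref{degree}, their dimensions are divisible by $h(\chi)$. So $a_\cO(\pi)\in\Z$. For $\cO=0$, compare the dimensions of the $G_{x,r+}$-fixed vectors and use $\tau_x(0)=\mathbf 1$. Restricting \eqref{lce} to $G_{x,r+}$ now gives the identity of the theorem.

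Finally, $\pi$ contains a nondegenerate type of depth $r$ at some point $x$. By \eqref{mult}, no $\tau_x(\cO)$ contains it. So no such identity holds on $G_{x,r}$.
\end{proof}

\subsection{Irreducibility of the components}

\begin{proof}[Proof of Theorem~\ref{components}]
Equation \eqref{count} holds for all $r\geq0$ and gives the multiplicity of $\chi$. If $a_{\cO(\chi)}(\pi)=1$, then $\pi[\chi]$ has dimension $h(\chi)$, so it is irreducible under $G_{x,0+}$ by Lemma~\ref{degree}. By Clifford theory, the sum of the components of $\Res_{G_x}\pi$ containing $\chi$ is $\Ind_{G_\chi}^{G_x}\pi[\chi]$, and this representation is irreducible.
\end{proof}

\begin{remark}
The second expression in \eqref{lce} is the analytic local character expansion, here obtained on $G_{r+}$ under (H) alone. The functions $\cO\mapsto a_\cO(\pi)$ and $\cO\mapsto c_\cO(\pi)$ have the same maximal orbits in their supports, and the same values there. So Theorem~\ref{components} applies to the maximal orbits of the wave front set of $\pi$.
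\end{remark}

\section{Applications}\label{applications}

\subsection{Comparison with depth-zero representations}

\begin{proof}[Proof of Theorem~\ref{depthzeroapp}]
We claim that the vectors $a(\pi)\in\Z^\N$, for $\pi$ irreducible of depth zero, span $\mathbb Q^\N$. Suppose that $\sum_\cO b_\cO a_\cO(\pi)=0$ for all such $\pi$. Put $f=\sum_\cO b_\cO f_{\Gamma_{\xi_\cO}}$. Then $\Theta_\pi(f)=0$ for $\pi$ of depth zero. The same holds in positive depth, because each $\Gamma_{\xi_\cO}$ is trivial on some $G_{z,0+}$.

By Kazhdan's density theorem \cite[Theorem~0]{Kaz86}, a function annihilated by all irreducible characters is annihilated by all invariant distributions. The set $G_{0+}$ is open and closed \cite{AD02}, so $T_\cO$ extends by zero to such a distribution. Hence $b_\cO=T_\cO(f)=0$, which proves the claim.

Choose depth-zero $\pi_i$ whose vectors form a basis of $\mathbb Q^\N$, and let $N$ be the index of their integral span in $\Z^\N$. The result follows from Theorem~\ref{main}.
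\end{proof}

\subsection{The unramified group $\mathrm U(1,1)$}
Let $E/F$ be the unramified quadratic extension. Write $\K=G_{x_0}$ and $\K'=G_{x_1}$, and identify $\g^*$ with $\g$ by the trace form. The diagonal torus scales a root vector by norms from $E^\times$. So there are two nonzero nilpotent orbits $\cO_0,\cO_1$, distinguished by the parity of the depth at $x_0$.

The degenerate types of depth $d$ at $x_0$ form one $\K$-orbit, of size $q^2-1$, and their nilpotent orbit is $\cO_{d\bmod2}$. A nonscalar $2\times2$ matrix has a two-dimensional centralizer. So every nonscalar type $\chi$ of depth $d$ at $x_0$ has $h(\chi)=q^{d-1}$.

\begin{proof}[Proof of Theorem~\ref{unitary}]
The generator $\gamma_0$ of the zero orbit is the class of the trivial character of a pro-$p$ Iwahori subgroup. The generator $\gamma_{\cO_i}$ is the class of a nontrivial character of a Sylow $p$-subgroup of $G_{x_i}/G_{x_i,0+}$. The representation $\pi_i$ has $G_{z,0+}$-fixed vectors only when $z$ is conjugate to $x_i$. There they form a cuspidal representation of degree $q-1$, which contains each nontrivial character of the Sylow subgroup once. So $\pi_i\cong\tau_x(\cO_i)$ on every $G_{x,0+}$.

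Theorem~\ref{main} now gives the expansion, with $a_i=a_{\cO_i}(\pi)$. By Theorem~\ref{components}, for $d>r$ the depth $d$ part of $\Res_\K\pi$ has dimension $a_{d\bmod2}(q^2-1)q^{d-1}$, and it is irreducible if $a_{d\bmod 2}=1$. In particular $a_i\ge0$.

To see that $a_i\le1$, realize $G$ by the skew-hermitian form $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. By Hilbert's Theorem~90,
\[
G=\{zg: z\in E^\times,\ g\in\GL_2(F),\ \mathrm N_{E/F}(z)\det g=1\}.
\]
Likewise $(1+\mathfrak p_E^d)\K_d=(1+\mathfrak p_E^d)(1+M_2(\mathfrak p_F^d))$ for $d\geq1$. Extend $\pi$ to $E^\times G$, which has index two in $E^\times\GL_2(F)$. It then embeds in an irreducible representation $\Pi$ of the latter group, and $\Pi$ is irreducible under $\GL_2(F)$. For large $d$, the depth $d$ part of $\pi$ lies in the depth $d$ part of $\Res_{\GL_2(\mathfrak o_F)}\Pi$. By Casselman \cite{Cas73}, that part has dimension at most $(q^2-1)q^{d-1}$ for large $d$. So $a_i\leq 1$.

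Finally, suppose that $r>0$ is minimal among the twists of $\pi$ and that $\pi^{\K_{r+}}\ne0$. Then $r$ is an integer. A character of $\K_r/\K_{r+}$ given by a scalar matrix factors through the determinant, so it extends to $G$. Hence only nonscalar types of depth $r$ occur in $\pi^{\K_{r+}}$.

Choose an adapted triple $(x_0,X,\lambda)$ with $d_X(x_0)=-r$, and take $y$ and $\Sigma$ as in Lemma~\ref{wall}. A nonscalar matrix does not preserve all $q+1$ isotropic lines, so each nonscalar type is $\K$-conjugate to a member of $\Sigma$. By \eqref{h}, $h(\chi(y,X))=q^r$. Since $\chi(y,X)$ has depth $r+2\ep$, Theorem~\ref{components} gives
\[
\sum_{\chi'\in\Sigma}\dim\pi[\chi']=\dim\pi[\chi(y,X)]\le q^r .
\]
The group $G_{y,0+}/\K_{0+}$, of order $q$, acts freely on $\Sigma$. Each nonzero term is at least $q^{r-1}$, by Lemma~\ref{degree}. So a single orbit of types occurs, and its isotypic spaces are irreducible under $\K_{0+}$. By Clifford theory, $\pi^{\K_{r+}}$ is irreducible.
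\end{proof}

\end{document}
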